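\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\tI}{\tilde I}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{Any subgroup of an isotropic reductive group\\ is sandwiched in the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $R$ with 1. When $G$ is sufficiently isotropic, its group of points has an elementary subgroup $E(R)$, which is normal by Petrov and Stavrova~\cite{PS} and, with small exceptions, perfect by Luzgarev and Stavrova~\cite{LS}. These results lead to the {\it sandwich classification}: a subgroup of $G(R)$ normalized by $E(R)$ lies between the relative elementary subgroup $E(R,I)$ and the full congruence subgroup
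$$
C(R,I)=\ker\bigl(G(R)\to\Gad(R/I)\bigr)
$$
for a unique ideal $I$. See~\cite{Wil,Vas} for split groups, Stavrova and Stepanov~\cite{SS} for groups of isotropic rank $\ge2$ with invertible structure constants, and~\cite{Dan,Vor} for recent developments. Here we show that in characteristic zero the classification extends to {\it arbitrary} subgroups, once one passes to a limit of conjugates.

Throughout the paper we assume the following:\\
\indent$\bullet$ $R$ has no $\ZZ$-torsion;\\
\indent$\bullet$ the geometric fibres of $G$ have irreducible root systems;\\
\indent$\bullet$ the derived subgroup of $G$ contains a torus $S\cong{\mathbb G}_m^2$, and the weight modules of $S$ in $\Lie(\Gad)$ have constant rank (the latter is automatic if $\Spec R$ is connected).

The ring $R$ may have nilpotents and infinite dimension. The {\it level} of a subgroup $H\le G(R)$ is the largest ideal $I$ such that $E(R,I)\le H$. For an ideal $I$ we put
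$$
\tI=\{a\in R\mid na\in I\text{ for some integer }n\ge1\},
$$
and call $I$ {\it bounded} if $q\tI\subseteq I$ for some integer $q\ge 1$. The zero ideal is bounded, and so is every ideal of a $\QQ$-algebra or of a noetherian ring. The set $\Sub(G(R))$ of all subgroups is compact in the topology induced from $\{0,1\}^{G(R)}$.

\begin{thm}\label{th:main}
Let $H$ be any subgroup of $G(R)$ whose level $I$ is bounded. For every finite set $F\subseteq G(R)\setminus C(R,\tI)$ there is $g\in E(R)$ such that $gFg^{-1}\cap H=\emptyset$. Equivalently, the closure of the set of $E(R)$-conjugates of $H$ contains a subgroup $H'$ with
$$
E(R,I)\le H'\le C(R,\tI).
$$
\end{thm}

\begin{thm}\label{th:random}
Let $R$ be countable, and let $\mu$ be an $E(R)$-invariant Borel probability measure on $\Sub(G(R))$. Then $\mu$-almost every subgroup $H$ of bounded level $I$ satisfies $E(R,I)\le H\le C(R,\tI)$.
\end{thm}

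Over $\QQ$-algebras this describes all uniformly recurrent subgroups in the sense of~\cite{GW} and, in the countable case, all invariant random subgroups.

\begin{cor}\label{cor:Q}
Let $R$ be a $\QQ$-algebra, and let $H\le G(R)$ have level $I$. Then $\bigcap_{g\in E(R)}gHg^{-1}=H\cap C(R,I)$, and this subgroup is a limit of $E(R)$-conjugates of $H$. Every minimal closed $E(R)$-invariant subset of $\Sub(G(R))$ is a single point. If $R$ is countable, every invariant probability measure is concentrated on subgroups normalized by $E(R)$.
\end{cor}

A subgroup is {\it confined}~\cite{HZ} if all its conjugates meet one finite set of non-trivial elements.

\begin{cor}\label{cor:free}
Let $G$ be adjoint. Every confined subgroup of $E(R)$ contains $E(R,I)$ for some $I\ne0$. Every faithful minimal action of $E(R)$ on a compact Hausdorff space is topologically free. If $R$ is countable, every faithful ergodic probability measure preserving action of $E(R)$ is essentially free.
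\end{cor}

By Suslin's theorem~\cite{Sus}, Corollary~\ref{cor:free} applies to $\mathrm{PSL}_n(\ZZ[x_1,\ldots,x_d])$ for all $n\ge3$ and all $d$. For lattices in semisimple Lie groups, statements of this kind are due to Stuck and Zimmer~\cite{SZ} in the measurable setting, and to Boutonnet and Houdayer~\cite{BH} and Bader, Gekhtman and Levit~\cite{BGL} in the topological one. Measurable statements also follow from the classification of characters, obtained by Bekka~\cite{Bek} for isotropic groups over fields, and by Lavi and Levit~\cite{LL} for $E_n(R)$ with $R$ noetherian and $n$ large compared with the stable rank.

Some hypotheses are needed. In rank one, the third derived subgroup of $\mathrm{PSL}_2(\ZZ)$ is normal and has level $0$. If $k$ is an infinite field of characteristic $p\neq3$, a subgroup of index $p$ in the kernel ${\mathfrak{sl}}_3(k)$ of $\mathrm{SL}_3(k[\varepsilon]/\varepsilon^2)\to\mathrm{SL}_3(k)$ is confined and has level $0$. The preimage in $\mathrm{SL}_3(\ZZ)$ of a Borel subgroup modulo $p$ shows that $\tI$ cannot be replaced by $I$. We obtain no information on the layer between $I$ and $\tI$, and we do not treat the weaker assumption of~\cite{PS,LS} that the rank is $\ge2$ only locally.

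The idea of replacing normality by recurrence in a commutator calculation is taken from Glasner and Lederle~\cite{GL}, who used it for arithmetic groups. An arbitrary subgroup has no recurrence, so we create it by averaging successively over a fixed finite list of unipotent radicals. The averages are then removed one at a time, with the help of a uniform lemma on nilpotent groups. In particular, the element $g$ of Theorem~\ref{th:main} has bounded elementary length, although $E(R)$ need not be boundedly generated~\cite{vdK}. We use the main theorem of~\cite{PS}, but not the sandwich classification itself.

\section{An abstract notion of frequent subsets}

We write $[x,y]=xyx^{-1}y^{-1}$. A nilpotent group $V$ is amenable, so we can fix a two-sided F\o lner net $(F_j)$ in it, which we take to be a sequence if $V$ is countable. For a bounded function $\varphi\ge 0$ on $V$ and a subset $A\subseteq V$ put
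$$
m_V(\varphi)=\limsup_j\frac1{|F_j|}\sum_{v\in F_j}\varphi(v),\qquad d(A)=m_V(1_A).
$$
The functional $m_V$ is monotone, subadditive, and invariant under left and right translations. Suppose that $d(A)\ge\delta>0$, and let $s=\lceil2/\delta\rceil$. Then for any $t\in V$
\begin{equation}\label{eq:rec}
d(A\cap t^{-n}A)\ge s^{-2}\quad\text{for some }1\le n\le s,
\end{equation}
and the same is true for right translates. Indeed, the sets $A_i=t^{-i}A$, $0\le i<s$, satisfy $\sum 1_{A_i}\le1+\sum_{i<j}1_{A_i\cap A_j}$, and the value of $m_V$ on the left-hand side is $s\,d(A)\ge2$.

In the rest of this section $\Gamma$ is a group. The nilpotent groups $V$ and $V_i$ come with homomorphisms to $\Gamma$, which we omit from the notation. For $Y\subseteq\Gamma$ we denote by $\langle Y^V\rangle$ the subgroup generated by all $vYv^{-1}$, $v\in V$.

\begin{lem}\label{lem:nilp}
For any $c\ge1$ and $\delta>0$ there is an integer $N=N(c,\delta)\ge 1$ with the following property. Let $W=W_1=\langle Y^V\rangle$ and $W_{i+1}=[WV,W_i]$, and assume that $W_{c+1}=1$. Let $H\le\Gamma$ be such that the set $A=\{v\in V\mid vYv^{-1}\subseteq H\}$ has $d(A)\ge\delta$. Then $w^N\in H$ for all $w\in W$.
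\end{lem}
\begin{proof}
We can assume that $\Gamma=WV$ and $H\le W$. If $c=1$, then $V$ centralizes $Y$, and $H=W$. Let $c>1$, $s=\lceil2/\delta\rceil$ and $N'=N(c-1,s^{-2})$. The subgroup $W_c$ is central. It is generated by the commutators $[x,w]$ with $x\in W\cup V$ and $w\in W_{c-1}$, and these are multiplicative in each argument. By induction, applied to $\Gamma/W_c$, the $N'$-th power of any element of $W$ lies in $HW_c$. Hence $[x,w]^{N'^2}=[x^{N'},w^{N'}]\in H$ for $x\in W$.

For $x=t\in V$ choose $n$ as in~\eqref{eq:rec}. The group $H'=H\cap t^{-n}Ht^n$ contains $vYv^{-1}$ for all $v\in A\cap t^{-n}A$. By induction $w^{N'}\in hW_c$ for some $h\in H'$, and therefore $[t,w]^{nN'}=[t^n,h]\in H$.

Thus $H$ contains the $N''$-th powers of all elements of $W_c$, where $N''=s!\,N'^2$. We can take $N=N'N''$.
\end{proof}

Fix $H\le\Gamma$ and a list $V_1,\ldots,V_m$. For $Y\subseteq\Gamma$ and $0\le k\le m$ let $\varphi_Y$ be the characteristic function of the set of all $(v_1,\ldots,v_k)\in V_1\times\ldots\times V_k$ such that
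$$
(v_1\cdots v_k)\,Y\,(v_1\cdots v_k)^{-1}\subseteq H.
$$
We call $Y$ {\it $k$-frequent} if $m_{V_1}\cdots m_{V_k}(\varphi_Y)>0$, where $m_{V_k}$ is applied first. So $Y$ is $0$-frequent exactly when $Y\subseteq H$. If $Y$ is $k$-frequent, then it lies in a conjugate of $H$, and every subset of $\langle Y\rangle$ is $k$-frequent.

\begin{lem}\label{lem:rules}
Let $Y$ be $k$-frequent, $k\ge1$.

{\rm(1)} For any $t\in V_k$ there is $n\ge1$ such that $Y\cup t^nYt^{-n}$ is $k$-frequent.

{\rm(2)} If $Y$ and $V_k$ generate a nilpotent subgroup of $\Gamma$, then for some $N\ge1$ the set $\{w^N\mid w\in\langle Y^{V_k}\rangle\}$ is $(k-1)$-frequent.
\end{lem}
\begin{proof}
Let $B$ be the set of $(v_1,\ldots,v_{k-1})$ at which $m_{V_k}(\varphi_Y)\ge\delta$. Since $m_{V_k}(\varphi_Y)\le\delta+1_B$, we have $m_{V_1}\cdots m_{V_{k-1}}(1_B)>0$ for some $\delta>0$. To prove (1), apply~\eqref{eq:rec} with right translates at each point of $B$. There are finitely many possible $n$, so by subadditivity one of them occurs on a part of $B$ with positive iterated mean. To prove (2), apply Lemma~\ref{lem:nilp} to the group $(v_1\cdots v_{k-1})^{-1}H(v_1\cdots v_{k-1})$ at each point of $B$.
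\end{proof}

\section{Isotropic reductive groups and root subgroups in characteristic zero}

We refer to~\cite[Exp. XXVI]{SGA} and~\cite{PS} for the background. Let $\g=\Lie(\Gad)$, let $\g=\g_0\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be its weight decomposition with respect to $S$, and regard $\Phi$ as a subset of $\QQ^2$. It spans $\QQ^2$. A {\it line} is a one-dimensional subspace of $\QQ^2$. The superscript $\QQ$ denotes the tensor product with $\QQ$; thus $R\subseteq R^\QQ$.

A linear form $\lambda$ on $\QQ^2$ is {\it regular} if it vanishes at no $\alpha\in\Phi$. Such a form defines a parabolic subgroup of $G$ whose unipotent radical $U_\lambda$ has Lie algebra $\uu_\lambda=\bigoplus_{\lambda(\alpha)>0}\g_\alpha$. As a scheme, $U_\lambda$ is the product of the subgroups $U_{(\alpha)}$ with Lie algebras $\bigoplus_{c>0}\g_{c\alpha}$, one for each ray on which $\lambda>0$. Each $U_{(\alpha)}$ is isomorphic to a vector bundle as a pointed scheme. We identify these groups with their images in $\Gad$. For an ideal $I$ we denote by $U_{(\alpha)}(I)$ and $U_\lambda(I)$ the kernels of reduction modulo $I$, and put
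$$
E(I)=\langle U_{(\alpha)}(I),\ \alpha\in\Phi\rangle.
$$
The normal closure of $E(I)$ in $E(R)$ is $E(R,I)$. Since $U_{(\alpha)}(I+J)=U_{(\alpha)}(I)U_{(\alpha)}(J)$, every subgroup has a level.

Fix a regular form $\lambda_0$, and write $U=U_{\lambda_0}$, $U^-=U_{-\lambda_0}$, with Lie algebras $\uu$, $\uu^-$. In a geometric fibre of characteristic $0$ the $U$-invariants of the irreducible module $\g$ form an irreducible $\g_0$-module, and they contain every weight space on which $\lambda_0$ is maximal. Hence $\lambda_0$ attains its maximum on $\Phi$ at a single weight $\theta$, and these invariants are $\g_\theta$. We put $\ell_0=\QQ\theta$ and denote by $\rho$ the rank of $\g_\theta$.

We also use the following standard fact. In an adjoint absolutely simple group over a field of characteristic $0$, the centralizer of the unipotent radical of a proper parabolic subgroup is contained in that radical. Indeed, it lies in the parabolic subgroup, and a Levi subgroup acts faithfully on the associated graded of the nilradical.

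\begin{lem}\label{lem:lie}
{\rm(1)} For any line $\ell$ and any $\alpha\in\ell$, possibly zero, $\g^\QQ_\alpha$ is the sum of the modules $[\g^\QQ_\beta,\g^\QQ_\gamma]$ with $\beta+\gamma=\alpha$ and $\beta,\gamma\notin\ell$.

{\rm(2)} The module $\End(\g^\QQ_\theta)$ is spanned by products of $\rho^2$ operators from $\ad\g^\QQ_0$. The module $\g^\QQ$ is generated by $\g^\QQ_\theta$ under $\ad\uu^-$.

{\rm(3)} Let $M\supseteq\g^\QQ_\theta$ be a graded $R^\QQ$-submodule of $\g^\QQ$ such that $[\g_\gamma,M_\alpha]\subseteq M$ whenever $\lambda_0(\gamma)<0$ and $\alpha,\gamma$ are linearly independent. Then $M\supseteq\g^\QQ_\beta$ for all $\beta\notin\ell_0$.

{\rm(4)} For any $R^\QQ$-algebra $B$, the centralizer of $\uu\otimes B$ in $\Gad(B)$ is $\exp(\g_\theta\otimes B)$.
\end{lem}
\begin{proof}
By Nakayama's lemma it is enough to prove (1)--(3) over an algebraically closed field of characteristic $0$. The same holds for (4), because locally in the \'etale topology $\Gad$ and its parabolic subgroup come from $\QQ$, where all group schemes are reduced. Over such a field (4) was explained above.

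(1) Let $\mathfrak s=\bigoplus_{\beta\notin\ell}\g_\beta$. Then $\mathfrak s+[\mathfrak s,\mathfrak s]$ is a non-zero ideal, so it equals $\g$.

(2) The image of $\g_0$ in $\End(\g_\theta)$ contains the identity. So the spans of products of a given length form an increasing chain, which reaches $\End(\g_\theta)$ by Burnside's theorem. The second claim follows from the Poincar\'e--Birkhoff--Witt theorem.

(3) Choose a maximal torus containing $S$. For an absolute root $b$ let $e_b$ be a root vector and $\bar b$ the restriction of $b$ to $S$. Call $b$ positive if $\lambda_0(\bar b)>0$. Call $c$ a {\it step} for $b$ if $c$ is a positive root, $b+c$ is a root, and $\bar b,\bar c$ are independent. In this case $e_{b+c}\in M$ implies $e_b\in M$.

First we check that every $b$ with $\bar b\notin\QQ_{\ge0}\theta$ has a step. Let $\ell=\QQ\bar b$. Suppose that $\lambda_0(\bar b)<0$. By (1) there is a root $c$ with $\bar c\notin\ell$ such that $b+c$ is a root. Then $c$ or $-b-c$ is positive, and hence is a step. Suppose now that $b$ is positive and has no step. Let $\uu'$ be the sum of all $\g_\gamma\subseteq\uu$ with $\gamma\notin\ell$. The centralizer of $\uu'$ in $\Lie U_{(\bar b)}$ contains $e_b$, so it is a non-zero ideal of this nilpotent algebra. It therefore contains a non-zero vector commuting with all of $\uu$. This gives $\theta\in\QQ_{>0}\bar b$, which was excluded.

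Now we prove that $e_b\in M$ for $\bar b\notin\QQ_{\ge0}\theta$, by descending induction on $\lambda_0(\bar b)$. We are done unless $\bar b+\bar c\in\QQ_{>0}\theta\setminus\{\theta\}$ for every step $c$. Assume this; then $\bar b\notin\ell_0$. Choose a step $c$ with $\lambda_0(\bar c)$ maximal. Since $e_{b+c}\notin\g_\theta$, there is a positive root $c'$ such that $b+c+c'$ is a root. If $\bar c'\notin\ell_0$, then $e_{b+c+c'}\in M$ by induction, and $c'$ is a step for $b+c$, so $e_b\in M$. If $\bar c'\in\ell_0$, then $c'$ is not a step for $b$ by our assumption, so $[e_{c'},e_b]=0$. By the Jacobi identity $c+c'$ is a root. It is a step for $b$, which contradicts the choice of $c$.
\end{proof}

The exponential map identifies $\uu^\QQ_\lambda$ with $U_\lambda(R^\QQ)$. We need two facts about it.

\begin{lem}\label{lem:exp}
{\rm(1)} There is $n\ge1$ such that for all regular $\lambda$ and all $x,y\in\uu^\QQ_\lambda$ the group $\langle\exp x,\exp y\rangle$ contains $\exp(n(x+y))$, and its commutator subgroup contains $\exp(n[x,y])$.

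{\rm(2)} For any $n\ge1$ there is $N\ge1$ such that for all $a\in R$, all regular $\lambda$ and all $\alpha\in\Phi$
$$
\exp(Na\,\uu_\lambda)\subseteq U_\lambda(aR),\qquad U_{(\alpha)}(NaR)\le\langle\exp(na\,\g_{c\alpha}),\ c>0\rangle.
$$
\end{lem}
\begin{proof}
(1) It suffices to consider the free nilpotent Lie algebra over $\QQ$ on $x$ and $y$. The corresponding group is the Mal'cev completion of $\langle\exp x,\exp y\rangle$, so each of its elements has a power in this subgroup~\cite[Ch. 6]{Seg}. The second claim follows because the abelianization of $\langle\exp x,\exp y\rangle$ embeds into that of the completion.

(2) The exponential map, and the product of exponentials $\prod_{c>0}\g_{c\alpha}\to U_{(\alpha)}$, are isomorphisms of pointed affine schemes over $R^\QQ$. These maps and their inverses are given by finitely many polynomials over $R^\QQ$ without constant term. It remains to clear the denominators.
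\end{proof}

From now on $N$ denotes a sufficiently divisible positive integer, which may grow from one occurrence to the next. It never depends on the variable element $r\in R$. For a line $\ell$ put $\Sigma_\ell(a)=\langle U_{(\beta)}(aR),\ \beta\notin\ell\rangle$.

\begin{lem}\label{lem:rel}
There is $N\ge1$ such that for all $a,b\in R$ and all lines $\ell$

{\rm(1)} $E(R,NabR)\le[E(R,aR),E(R,bR)]$;

{\rm(2)} $E(Na^2R)\le\Sigma_\ell(a)$;

{\rm(3)} $E(R,Na^2R)\le E(aR)$.
\end{lem}
\begin{proof}
Let $\alpha\in\Phi$. By Lemma~\ref{lem:lie} (1), a fixed integer multiple of any $x\in\g_\alpha$ is a sum of a bounded number of brackets $[y,y']$, where $y\in\g_\beta$, $y'\in\g_\gamma$, $\beta+\gamma=\alpha$ and $\beta,\gamma\notin\QQ\alpha$. Such $\beta$ and $\gamma$ are independent, so $y$ and $y'$ lie in a common $\uu_\lambda$. By Lemma~\ref{lem:exp}, $U_{(\alpha)}(NabR)$ is contained in the group generated by the commutator subgroups of the groups $\langle u,u'\rangle$, where $u\in U_{(\beta)}(aR)$, $u'\in U_{(\gamma)}(bR)$ and $\beta,\gamma\notin\QQ\alpha$. This proves (1) and (2).

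For (3) we use an argument of Tits~\cite{Tits}. Put $c=Na^2$ and $E_\alpha=\langle U_{(\alpha)}(R),U_{(-\alpha)}(R)\rangle$. Let $K$ be generated by the $E_\alpha$-conjugates of $U_{(\alpha)}(cR)$ for all $\alpha\in\Phi$. Since $E_\alpha$ normalizes $\Sigma_{\QQ\alpha}(a)$, part (2) gives $K\le E(aR)$. Let $z\in E_\alpha$ be one of the generators of $K$, and let $u\in U_{(\beta)}(R)$, $\beta\notin\QQ\alpha$. Then $[u,z]$ is trivial modulo $c$ and lies in the unipotent group attached to the open half-plane $\QQ\alpha+\QQ_{>0}\beta$. Hence $[u,z]\in E(cR)\le K$. It follows that $K$ is normal in $E(R)$, so $K=E(R,cR)$.
\end{proof}

\begin{lem}\label{lem:central}
For any ideal $I$ the subgroup $E(R,I)$ is normal in $G(R)$, and $[C(R,I),E(R)]\le E(R,I)$. For any $q\ge1$ there is $q_1\ge1$ such that $q\tI\subseteq I$ implies
$$
[C(R,\tI),E(R,q_1R)]\le E(R,I).
$$
\end{lem}
\begin{proof}
The first two claims are well known, and follow by Stein's relativization~\cite{Stein}. Let $R'=R\times_{R/I}R$, with projections $p_1,p_2$, and let $I'=\ker p_1$. By the main theorem of~\cite{PS}, $E(R')$ does not depend on the choice of a fibrewise proper parabolic subgroup, so it is stable under $\Gad(R')$. Since $p_1$ splits, $E(R',I')=E(R')\cap\ker p_1$. Hence $E(R',I')$ is normalized by $(g,g)$ for $g\in G(R)$, and $(1,z)\in\Gad(R')$ acts trivially on $E(R')/E(R',I')$ for $z\in C(R,I)$. Now apply $p_2$.

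Let $q\tI\subseteq I$ and $z\in C(R,\tI)$. For $x\in E(R,qR)$ we have $[z,x]\in E(R)\cap C(R,I)$, as one sees in the adjoint representation. So $x\mapsto[z,x]$ is a homomorphism from $E(R,qR)$ to the centre of $E(R)/E(R,I)$. It kills the commutator subgroup, and by Lemma~\ref{lem:rel} (1) we can take $q_1=Nq^2$.
\end{proof}

\section{Extraction of unipotents}

In this section we pass from an arbitrary element to a root unipotent. The point is that all commutators are taken with elements of one unipotent radical, and that we do not control their parameters. Note that $[\exp(cy),g]\ne1$ whenever $\Ad(g)y\ne y$ and $c$ is an invertible scalar.

\begin{lem}\label{lem:field}
Let $G'$ be an adjoint absolutely simple group of relative rank $\ge2$ over a field $K$ of characteristic $0$. Let $P$ be a proper parabolic subgroup with unipotent radical $U_P$. Assume that $T\subseteq G'(K)$ contains a non-trivial element, and that for any $g\in T$ and $y\in\Lie U_P$ there is $c\in K^*$ such that $[\exp(cy),g]\in T$. Then $T$ contains a non-trivial element of $U_P(K)$.
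\end{lem}
\begin{proof}
Take $1\ne g\in T$ and a minimal parabolic subgroup $P_0\le P$. By the Bruhat decomposition~\cite{BT}, $P_0\cap gP_0g^{-1}$ contains a maximal split torus. In this proof roots and root spaces $\g'_\alpha\subseteq\Lie G'$ refer to this torus. Let $\vartheta$ be the highest root with respect to $P_0$, let $U_\vartheta=\exp\g'_\vartheta\le U_P(K)$, and let $Q\ge P_0$ be the normalizer of $\g'_\vartheta$. It is a proper parabolic subgroup.

{\it Step 1: $T$ contains a non-trivial element of $Q$.} It suffices to find a non-trivial element of $T$ in a nilpotent group containing $U_\vartheta$. Indeed, such an element lying as deep as possible in the lower central series centralizes $\g'_\vartheta$.

We have $\Ad(g)\g'_\vartheta=\g'_{\vartheta'}$ for a Weyl conjugate $\vartheta'$ of $\vartheta$. If $\vartheta'=\vartheta$, then $g\in Q(K)$. Otherwise a commutator with $U_\vartheta$ gives an element $g_1=\exp(x)\exp(x')\in T$ with $0\ne x\in\g'_\vartheta$ and $0\ne x'\in\g'_{\vartheta'}$. If $\vartheta'\ne-\vartheta$, then $g_1$ is as required.

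Let $\vartheta'=-\vartheta$. As in Lemma~\ref{lem:lie} (1), the spaces $\g'_\beta$, $\beta\notin\QQ\vartheta$, generate $\Lie G'$. So $[x',\g'_\beta]\ne0$ for one such $\beta$. By invariance of the Killing form, $[x',\g'_{\vartheta-\beta}]\ne0$ as well. Both $\beta$ and $\vartheta-\beta$ are positive roots, and at least one of them, say $\beta$, is a root of $U_P$. Take $y\in\g'_\beta$ with $[x',y]\ne0$. Since $[x,y]=0$, we have $\Ad(g_1)y\ne y$. Hence $T$ contains a non-trivial commutator $[\exp(cy),g_1]$. It lies in the unipotent group with roots in $\QQ\vartheta+\QQ_{>0}\beta$, which together with $U_\vartheta$ generates a unipotent group.

{\it Step 2: $T$ contains a non-trivial element of $P$.} Let $1\ne g\in T\cap Q(K)$, and put $\mathfrak a=\Lie U_P\cap\Lie U_Q\supseteq\g'_\vartheta$. If $g$ does not centralize $\mathfrak a$, one commutator gives a non-trivial element of $T$ in $U_Q\le P_0\le P$. So it is enough to show that the centralizer $Z$ of $\mathfrak a$ lies in $P$.

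The group $Z\le Q$ is normalized by $P_0$. Hence $ZP_0$ is a parabolic subgroup; it is connected, with Lie algebra $\Lie Z+\Lie P_0$. If $Z\not\le P$, then $\Lie Z$ contains a non-zero $x\in\g'_{-\alpha}$ for some root $\alpha$ of $U_P$. Since $x\notin\Lie U_Q$, it does not centralize $\Lie U_Q$. Thus $0\ne[x,\g'_\beta]\subseteq\Lie U_Q$ for some root $\beta$ of $U_Q$. Then $\beta-\alpha$ is positive, so $\beta$ is a root of $U_P$ and $\g'_\beta\subseteq\mathfrak a$. This contradicts $x\in\Lie Z$.

{\it Step 3.} Let $1\ne g\in T\cap P(K)$. If $g$ centralizes $U_P$, it lies in $U_P$. Otherwise one more commutator finishes the proof.
\end{proof}

\begin{lem}\label{lem:ring}
Let $\bar R$ be an $R$-algebra without $\ZZ$-torsion. Assume that $T\subseteq\Gad(\bar R)$ contains a non-trivial element, and that for any $g\in T$ and $y\in\uu\otimes\bar R$ there is $n\ge1$ such that $[\exp(ny),g]\in T$. Then $T$ contains $\exp(x)$ for some non-zero $x\in\g_\theta\otimes\bar R^\QQ$.
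\end{lem}
\begin{proof}
Take $1\ne g\in T$, and a finitely generated subring $A\subseteq\bar R$ over which $\Gad$, $S$ and $g$ are defined. We can replace $T$ by $T\cap\Gad(A)$ and use only $y$ defined over $A$. Let $\mathfrak n$ be the nilradical of $A$, and let $\mathcal N\le\Gad(A)$ be the preimage of $U(A/\mathfrak n)$. This group is nilpotent, since $\mathfrak n$ is nilpotent and $U$ acts unipotently on the modules $\g\otimes\mathfrak n^i/\mathfrak n^{i+1}$.

We claim that $T\cap\mathcal N$ contains a non-trivial element. Suppose that $g\notin\mathcal N$. Then there is a minimal prime $\mathfrak p$ of $A$ such that the image of $g$ is not in $U(K)$, where $K$ is the fraction field of $A/\mathfrak p$. The field $K$ has characteristic $0$, and this image does not centralize $U$. Choose $s\in A\setminus\mathfrak p$ lying in all other minimal primes. Let $T'$ consist of the elements of $T$ that are trivial modulo all other minimal primes. For every $y\in\Lie U_K$ some $\exp(cy)$, $c\in K^*$, lifts to an element $\exp(Nsy')\in U(sA)$. Therefore the image of $T'$ in $\Gad(K)$ contains a non-trivial element and satisfies the hypothesis of Lemma~\ref{lem:field}. That lemma provides a non-trivial element of $T'$ which lies in $U$ modulo every minimal prime. The claim follows.

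Choose a non-trivial element of $T\cap\mathcal N$ as deep as possible in the lower central series of $\mathcal N$. It centralizes $\uu$, and Lemma~\ref{lem:lie} (4) applies.
\end{proof}

\section{Proof of the theorems}

Fix $q\ge1$ and let $q_1$ be as in Lemma~\ref{lem:central}. Put $V^+=U(q_1R)$ and $V^-=U^-(q_1R)$. For every $\gamma\in\Phi\setminus\ell_0$ choose a regular form $\lambda_\gamma$ with
$$
\lambda_\gamma(\theta)>\lambda_\gamma(\gamma)>0.
$$
Form a {\it block} by writing down the pairs $U_{\lambda_\gamma}(q_1R),\ U_{\lambda_{-\gamma}}(q_1R)$ one after another, for all $\gamma\in\Phi\setminus\ell_0$. Our list, read from $V_m$ down to $V_1$, consists of $V_m=V^+$, then $\rho^2$ copies of the block, then $V_2=V^-$ and $V_1=V^+$. It does not depend on any subgroup $H$.

\begin{lem}\label{lem:key}
Let $H\le G(R)$ have level $I$, where $q\tI\subseteq I$. Then every $m$-frequent element of $G(R)$ lies in $C(R,\tI)$.
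\end{lem}
\begin{proof}
We work in $\Gamma=G(R)/E(R,I)$, and keep the same names for the images of elements and subgroups. This does not affect frequency, since $E(R,I)\le H$. Let $\bar R=R/\tI$, and let $\pi\colon\Gamma\to\Gad(\bar R)$ be the reduction map. By Lemma~\ref{lem:central},
\begin{equation}\label{eq:cent}
\ker\pi\ \text{ centralizes }\ E(R,q_1R)\ \text{ in }\Gamma.
\end{equation}
Assume that some $m$-frequent element is not in $\ker\pi$. We will find $b\notin\tI$ such that $E(R,bR)\le H$, contrary to the definition of $I$.

For a finitely generated graded $R^\QQ$-submodule $M$ of $\bigoplus_{\alpha\in\Phi}\g^\QQ_\alpha$ choose homogeneous generators $x_1,\ldots,x_s$, and put
$$
X_N(M)=\{\exp(Nrx_i)\mid r\in R,\ 1\le i\le s\}.
$$
By Lemma~\ref{lem:exp}, this set lies in $E(q_1R)$ for suitable $N$. The same lemma shows that for any finitely generated graded submodule $M'\subseteq M$, with any choice of generators, $\langle X_N(M)\rangle$ contains some $X_{N'}(M')$. We call $M$ {\it $k$-frequent} if some $X_N(M)$ is $k$-frequent.

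\smallskip
{\it Step 1: one root unipotent.} By Lemma~\ref{lem:rules} (1), the set of images under $\pi$ of $m$-frequent elements satisfies the hypothesis of Lemma~\ref{lem:ring}. Take an element given by that lemma and raise it to a suitable power. We obtain an $m$-frequent element
$$
h=\exp(e)z,\qquad e\in\g_\theta\setminus\tI\g_\theta,\quad\exp(e)\in U_{(\theta)}(q_1R),\quad z\in\ker\pi.
$$
Let $J$ be the ideal of all values at $e$ of linear forms $\g_\theta\to R$. Since $\g_\theta$ is projective, $J\not\subseteq\tI$.

\smallskip
{\it Step 2: the module $J\g^\QQ_\theta$ is $2$-frequent.} Suppose that $\{h^N\}\cup X_N(M)$ is $k$-frequent, that $V_k=U_\lambda(q_1R)$, and that $M+R^\QQ e\subseteq\uu^\QQ_\lambda$. We claim that, after increasing $N$, the set
\begin{equation}\label{eq:descend}
\{h^N\}\cup X_N\bigl(M+[\uu^\QQ_\lambda,\,M+R^\QQ e]\bigr)
\end{equation}
is $(k-1)$-frequent. Indeed, by~\eqref{eq:cent} the given set $Y$ lies in the nilpotent group $V_k\langle z\rangle$. The group $\langle Y^{V_k}\rangle$ contains the commutator subgroup of $\langle w,t\rangle$ for all $w\in Y$ and $t\in V_k$, and the factor $z$ does not affect these commutator subgroups. Take $t=\exp(Nry)$, where $y$ runs over homogeneous generators of $\uu_\lambda$. By Lemma~\ref{lem:exp} (1), $\langle Y^{V_k}\rangle$ contains a set of the form~\e{eq:descend}. Now apply Lemma~\ref{lem:rules} (2).

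With $k=m$ and $M=0$ we see that $h^N$ is $(m-1)$-frequent. Let $M\subseteq\g^\QQ_\theta$ be the module obtained before the pair of groups attached to $\gamma$, and put $M'=M+R^\QQ e$. After the first group of the pair we keep only $M+[\g_\gamma,M']$. This module lies in $\uu^\QQ_{\lambda_{-\gamma}}$, because $\lambda_{-\gamma}(\theta+\gamma)>0$. After the second group we keep $M+[\g_{-\gamma},[\g_\gamma,M']]\subseteq\g^\QQ_\theta$. By Lemma~\ref{lem:lie} (1) for $\ell=\ell_0$, $\alpha=0$, and by the Jacobi identity, a whole block replaces $M$ with a module containing $M+[\g_0,M']$. By Lemma~\ref{lem:lie} (2), after $\rho^2$ blocks we reach $\End(\g^\QQ_\theta)e=J\g^\QQ_\theta$.

\smallskip
{\it Step 3: the case where $a^4\notin\tI$ for some $a\in J$.} Let $M$ be a $2$-frequent module, and let $x\in M_\alpha$, $y\in\g_\gamma$, where $\lambda_0(\gamma)<0$ and $\alpha,\gamma$ are independent. We claim that $M+R^\QQ[y,x]$ is $2$-frequent too. We can assume that $x$ is one of the chosen generators of $M$ and that $t=\exp(y)\in V_2$. Applying Lemma~\ref{lem:rules} (1) repeatedly, we find an arbitrarily large finite set of integers $\Lambda\ni0$ such that $\bigcup_{n\in\Lambda}t^nX_N(M)t^{-n}$ is $2$-frequent. The vectors $\exp(n\ad y)x$, $n\in\Lambda$, lie in a common $\uu^\QQ_\lambda$. For $\Lambda$ large, $[y,x]$ is a rational linear combination of them. So the claim follows from Lemma~\ref{lem:exp} (1).

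Start with $a\g^\QQ_\theta$ and apply the claim finitely many times. By Lemma~\ref{lem:lie} (3), the module $\bigoplus_{\beta\notin\ell_0}a\g^\QQ_\beta$ is $2$-frequent. By Lemma~\ref{lem:exp}, some conjugate of $H$ then contains $\Sigma_{\ell_0}(Na)$. By Lemma~\ref{lem:rel} (2) and (3), it contains $E(R,Na^4R)$. This subgroup is normal, so it lies in $H$, and we can take $b=Na^4$.

\smallskip
{\it Step 4: the remaining case.} Now there is $a\in J\setminus\tI$ with $a^2\in\tI$. Multiplying by $q_1$, we can assume that $a\in q_1R$. Let $D$ be the image of $E(R,aR)$ in $\Gamma$. Then $\pi(D)$ lies in the congruence subgroup of level $a\bar R$, which we identify with the additive group $a\bar\g$, where $\bar\g=\g\otimes\bar R$. The groups $V^\pm$ act on it unipotently. Hence by~\eqref{eq:cent} the groups $DV^+$ and $DV^-$ are nilpotent.

Apply Lemma~\ref{lem:rules} (2) to the $2$-frequent set $X_N(a\g^\QQ_\theta)\subseteq D$. The resulting powers generate a $1$-frequent subgroup $W^-\le D$ normalized by $V^-$. For $y\in\uu^-$ the operator $\ad y$ is a polynomial in $\Ad\exp(Ny)$ with rational coefficients. So Lemma~\ref{lem:lie} (2) shows that $\pi(W^-)\supseteq Na\bar\g$.

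Apply Lemma~\ref{lem:rules} (2) once more, to $W^-$. We get a subgroup $W^+\le H\cap D$ normalized by $V^+$. It contains the group $W'=\langle w^N,\ w\in W^-\rangle$, which is normalized by $V^-$. Choose an integer $n\ge1$ with $\pi(W')\supseteq na\bar\g$, and put
$$
D'=D\cap\pi^{-1}(na\bar\g),\qquad K=W^+\cap D'\le H.
$$
Then
$$
K=(W'\cap D')(W^+\cap\ker\pi),\qquad D'=K\,(D\cap\ker\pi).
$$
The group $K$ is normalized by $V^+$ by its definition, and by $V^-$ in view of the first equality and~\eqref{eq:cent}. So it is normalized by $\langle V^+,V^-\rangle=E(q_1R)$, which contains $B=E(R,Nq_1^2R)$ by Lemma~\ref{lem:rel} (3). The second equality and~\eqref{eq:cent} now give
$$
[B,D']=[B,K]\le K\le H.
$$
Finally, $D'$ contains $E(R,naR)$. By Lemma~\ref{lem:rel} (1), $H$ contains $E(R,NaR)$, and we can take $b=Na$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $q$ with $q\tI\subseteq I$. By Lemma~\ref{lem:key} and subadditivity, the function $\sum_{f\in F}\varphi_{\{f\}}$ on $V_1\times\ldots\times V_m$ has iterated mean $0$. Being integer-valued, it vanishes at some $(v_1,\ldots,v_m)$, and we take $g=v_1\cdots v_m$. All conjugates of $H$ contain $E(R,I)$, so the two forms of the theorem are equivalent by compactness of $\Sub(G(R))$.
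\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
For $q\ge1$ and $f\in G(R)$ let $\mathcal X$ be the set of subgroups whose level $I$ satisfies $q\tI\subseteq I$ and $f\notin C(R,\tI)$. It is Borel and $E(R)$-invariant. Hence for every $(v_1,\ldots,v_m)$ the integral of $\varphi_{\{f\}}(v_1,\ldots,v_m)$ over $H\in\mathcal X$ equals $\mu\{H\in\mathcal X\mid f\in H\}$. Our F\o lner nets are now sequences, so we can apply Fatou's lemma for upper limits $m$ times. Together with Lemma~\ref{lem:key} this gives
$$
\mu\{H\in\mathcal X\mid f\in H\}\le\int_{\mathcal X}m_{V_1}\cdots m_{V_m}(\varphi_{\{f\}})\,d\mu(H)=0.
$$
There are only countably many pairs $(q,f)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
Here $\tI=I$. By Lemma~\ref{lem:central}, all $E(R)$-conjugates of $H$ have the same intersection with $C(R,I)$. Therefore the subgroup $H'$ of Theorem~\ref{th:main} is $H\cap C(R,I)$, and it equals the intersection of these conjugates. So every orbit closure contains a fixed point. The last claim follows in the same way from Theorem~\ref{th:random}.
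\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Since $C(R,0)=1$, the first claim is Theorem~\ref{th:main} for $I=0$. Suppose that in a minimal action some $f\ne1$ fixes a non-empty open set pointwise. Finitely many translates of this set cover the space, so the stabilizer of any point is confined. It contains some $E(R,I)$, $I\ne0$, which then fixes a dense orbit, and the action is not faithful. In a faithful ergodic action the fixed set of each $E(R,aR)$, $a\ne0$, is invariant and hence null. So almost every stabilizer has level $0$, and is trivial by Theorem~\ref{th:random}.
\end{proof}

\end{document}
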